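\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\title{Existence of Critical Metrics for the Total Gauss-Bonnet Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The critical metrics of the total Gauss-Bonnet curvature of order $2k$ are the $(2k)$-Einstein metrics. The first dimension in which this condition is non-trivial is $2k+1$, and for $k=1$ only space forms satisfy it there. We prove that for odd $k\geq 3$ every closed manifold of dimension $2k+1$ carries a smooth $(2k)$-Einstein metric. For even $k$ the same holds when the Pontryagin monomials of degree $2k$ vanish, for instance when the manifold is simply connected. We also prove that every closed parallelizable manifold carries one metric which is critical for all the orders $2k\geq4$ at once. These results come from an $h$-principle for solutions of the equation $R^k=0$, where $R^k$ is the $k$-th exterior power of the curvature tensor.
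\end{abstract}

\section{Introduction and Statement of the Results}

Let $M$ be a closed connected smooth manifold of dimension $n$. Given a Riemannian metric $g$, we view its curvature tensor $R$ as a double form and write $R^k$ for its $k$-th exterior power. The normalized full contraction of $R^k$ is the Gauss-Bonnet curvature $h_{2k}$, and we set
$$H_{2k}(g)=\int_M h_{2k}\,\mu_g .$$
Berger \cite{Berger} computed the gradient of $H_4$. Lovelock \cite{Lovelock} and Labbi \cite{Labbi} treated all $k$: the gradient is one half of the Einstein-Lovelock tensor $T_{2k}$. For $n>2k$, the critical metrics at fixed volume are thus the solutions of
$$T_{2k}=\lambda g .$$
They are called $(2k)$-Einstein metrics. Berger asked for a characterization of these metrics, and \cite{Labbi} leaves this problem open. Its most basic part is the following.
\begin{itemize}
\item Which closed manifolds carry a $(2k)$-Einstein metric?
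\end{itemize}

In dimension $2k+1$ the equation says that $R^k$ has constant sectional curvature in the sense of Thorpe \cite{Thorpe}; see \cite{Kastor,Labbi2}. For $k=1$ it characterizes three-dimensional space forms, so it is a severe restriction on the topology. For $k\geq2$, the known closed examples come from special geometry, such as space forms, homogeneous spaces and Riemannian products \cite{Labbi,Labbi2}. The deformation theory near space forms gives rigidity theorems \cite{LS,CLS}, and Albin \cite{Albin} constructed conformally compact solutions of Lovelock equations near hyperbolic space. We know of no earlier existence theorem for a general class of closed manifolds.

A metric is called \emph{$k$-flat} if $R^k\equiv0$. Such a metric has $T_{2k}=0$, so it is a critical point of $H_{2k}$ even without a volume constraint. Our main result is the following.

\medskip\noindent
{\bf Main Theorem.} {\sl Let $k\geq2$ and let $M$ be a closed connected manifold of dimension $n>2k$. Then $M$ carries a smooth $k$-flat metric, and hence a $(2k)$-Einstein metric, in each of the following cases.
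\begin{enumerate}
\item $n=2k+1$, and every monomial of degree $2k$ in the rational Pontryagin classes of $M$ vanishes. This condition is empty when $k$ is odd.
\item $n\leq 4k-5$, $\chi(M)=0$, and the rational Pontryagin classes of $M$ vanish.
\item $TM$ admits a flat metric connection, for instance $M$ is parallelizable. In this case the metric can be chosen with $R^2\equiv0$.
\end{enumerate}}

Degrees are cohomological degrees, and $M$ need not be orientable.

\begin{corollary}\label{cor}
Every closed manifold of dimension $n=7,11,15,\dots$ carries an $(n-1)$-Einstein metric. So does every closed manifold of odd dimension $n\geq5$ with $b_{n-1}=0$, and in particular every simply connected one.
\end{corollary}

A $k$-flat manifold has $\chi(M)=0$ by the Gauss-Bonnet theorem, and $p_j(M)=0$ rationally for $j\geq k$ by Thorpe's theorem \cite{Thorpe}. The second case is a partial converse: for $2k<n\leq4k-5$, a manifold with vanishing rational Pontryagin classes has a $k$-flat metric if and only if $\chi(M)=0$. In the third case, a single metric is critical for all of $H_4,H_6,H_8,\dots$ The theorem does not settle Berger's problem in every dimension, and section 5 describes the first cases that remain open.

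\medskip
The equation $T_{2k}=0$ is a determined system, so one does not expect an $h$-principle for it. The key point is that for $k\geq2$ it has a class of degenerate solutions that can be cut off by arbitrary functions. The simplest are the metrics $|dy|^2+f(y,u)^2du^2$ with $y\in\R^{n-1}$, which have $R^2=0$ for every $f>0$. We show that such metrics can replace the singularities of the wrinkled maps of Eliashberg and Mishachev \cite{EM}. The existence problem then becomes a lifting problem for the tangent bundle.

Several ideas are borrowed. Changing a metric by one square at a time goes back to Nash \cite{Nash}. Approximating diffeomorphisms by compositions of elementary maps is in the spirit of Anders\'en and Lempert \cite{AL}. The link between wrinkles and Haefliger structures is developed in \cite{FPT}. Milnor \cite{Milnor} used the Becker-Gottlieb transfer to compare a Lie group with the same group made discrete.

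Section 2 collects the results that we quote. Section 3 introduces the degenerate solutions and proves the $h$-principle. The Main Theorem is proved in section 4, and section 5 contains examples and a question.

\section{Preliminaries}

Double forms are sections of $\Lambda^*M\otimes\Lambda^*M$, multiplied by taking the exterior product in each factor. With the notation of \cite{Labbi},
$$h_{2k}=\frac{*(g^{n-2k}R^k)}{(n-2k)!},\qquad T_{2k}=\frac{*(g^{n-2k-1}R^k)}{(n-2k-1)!}.$$
We write $g_E$ for the Euclidean metric, and $G^\delta$ for a group $G$ with the discrete topology. A map is $c$-connected if its homotopy fibres are $(c-1)$-connected. Homology has integer coefficients.

\medskip\noindent{\bf Wrinkles.} Let $B_r\subset\R^{n-1}\times\R$ be the closed ball of radius $r$. The standard wrinkle is the map
$$w(y,z)=(y,\omega(y,z)),\qquad \omega(y,z)=z^3+3(|y|^2-1)z .$$
It is an immersion off $\partial B_1$. The set
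$$w(B_1)=\{(y,t):\ |y|\leq1,\ |t|\leq2(1-|y|^2)^{3/2}\}$$
is star-shaped about the origin.

\begin{theorem}[\cite{EM}; see also {\cite[Theorem 6.1]{EGM}}]\label{wrinkling}
Let $B$ be a closed $n$-ball. Let $f:B\to\R^n$ be an immersion near $\partial B$, and suppose that the germ of $df$ along $\partial B$ extends to a continuous map $B\to GL_n(\R)$. Then there are a smooth map $F:B\to\R^n$, equal to $f$ near $\partial B$, and finitely many disjoint open sets $U_i$ in the interior of $B$, with the following properties. The map $F$ is an immersion off the $U_i$. On each $U_i$, in coordinates that identify $U_i$ with a neighbourhood of $B_1$, we have $F=\psi_i\circ w$, where $\psi_i$ is an embedding of a neighbourhood of $w(U_i)$.
\end{theorem}

\noindent{\bf Haefliger structures.} Consider a class of $n$-dimensional Riemannian metrics defined by a local condition that is invariant under diffeomorphisms. The germs of such metrics on $\R^n$ are the objects of an \'etale groupoid $\Gamma$, whose arrows are the germs of isometries. Its classifying space has a normal bundle map $B\Gamma\to BO(n)$.

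Every map from a closed manifold to $B\Gamma$ factors, up to homotopy, through a manifold with a foliation of codimension $n$ and a holonomy invariant transverse metric of the given class \cite{Haefliger}. If the class contains $g_E$, then the isotropy group of the Euclidean germ at the origin gives a map $BO(n)^\delta\to B\Gamma$ over $BO(n)$.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item[(a)] {\rm (\cite[\S2]{Hurder})} If ${\cal R}_d$ is the groupoid of all Riemannian germs in dimension $d$, then $B{\cal R}_d\to BO(d)$ is $d$-connected.
\item[(b)] {\rm (Sah \cite{Sah})} The map $H_i(O(j)^\delta)\to H_i(O(j+1)^\delta)$ is surjective for $i\leq j$ and bijective for $i<j$.
\item[(c)] {\rm (Mather; see \cite{AD,Dupont})} The map $H_2(U(1)^\delta)\to H_2(SU(2)^\delta)$ is surjective.
\end{enumerate}
\end{theorem}

\noindent{\bf Sections in the stable range.} Let $G$ be a compact Lie group. We use the homotopy category of spectra with a $G$-action, in which an equivariant map is invertible when it is an equivalence of the underlying spectra. These are the parametrized spectra over $BG$.

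For a $G$-space $X$, we write $X_+$ for its suspension spectrum, and define $Z_X$ by the cofibre sequence
$$X_+\stackrel{\epsilon_X}{\longrightarrow}\Sph\stackrel{e_X}{\longrightarrow}Z_X .$$
If $X$ is $(c-1)$-connected, then $Z_X$ is $c$-connected. For a principal $G$-bundle $P\to M$, the group $[P_+,Z]$ is the twisted cohomology group $H^0(M;Z)$. Its Atiyah-Hirzebruch spectral sequence starts from the groups $H^j(M;\pi_jZ)$.

\begin{theorem}[{\cite[\S3]{KW}}]\label{section}
If $X$ is $(c-1)$-connected, $\dim M\leq2c-1$ and $e_X\epsilon_P=0$, then $P\times_GX\to M$ has a section.
\end{theorem}

\section{Soft Metrics and an $h$-Principle}

In this section $k\geq2$, $d=2k-2$ and $n>2k$.

\begin{definition}
A Riemannian metric is \emph{$k$-soft} if near each point there are coordinates $(x,y)\in\R^d\times\R^{n-d}$ in which
\begin{equation}\label{soft}
g=\gamma+|dy|^2+\phi(x,y)\,du^2 .
\end{equation}
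Here $\gamma$ is a Riemannian metric in the variables $x$, the function $u=u(x)$ has no critical points, and $\phi$ is any smooth function.

Two metrics are \emph{adjacent} if near each point they have the form (\ref{soft}) with the same coordinates, the same $\gamma$ and the same $u$. They are \emph{linked} if they are joined by a finite chain of adjacent metrics.
\end{definition}

These notions are preserved by pull-back under local diffeomorphisms. A $2$-soft metric is $k$-soft for every $k$ under consideration. The metrics $|dy|^2+f(y,u)^2du^2$, with $y\in\R^{n-1}$, are $2$-soft.

\begin{lemma}\label{flat}
A $k$-soft metric is $k$-flat.
\end{lemma}
{\bf Proof.} Using the gradient lines of $u$, write $\gamma=\gamma_u+b^2du^2$, where $\gamma_u$ is a family of metrics in $d-1$ variables. Then
$$g=|dy|^2+\gamma_u+f^2du^2,\qquad f^2=b^2+\phi .$$
Each level set of $u$ is a Riemannian product with flat factor $|dy|^2$. Its second fundamental form is $A=(2f)^{-1}\partial_u\gamma_u$. So $A$ vanishes when one of its arguments is a $y$-direction, and the same is true of its covariant derivatives along the level set.

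Choose an adapted orthonormal frame. Give weight $0$ to the $y$-directions, weight $1$ to the other $d-1$ directions tangent to the level set, and weight $2$ to the normal. We claim that every component of $R$ of total weight less than $4$ vanishes. Such a component has at most one normal index. If it has none, then it has a $y$-index, and it vanishes by the Gauss equation. If it has one, then it has at least two $y$-indices, and it vanishes by the Codazzi equation.

Therefore every non-zero component of $R^k$ has weight at least $4k$. But a frame vector occurs at most once in each of the two factors of a double form. So no component has weight greater than $2((d-1)+2)=4k-2$.\eop

\begin{lemma}\label{link}
\begin{enumerate}
\item[(a)] If two metrics on a collar $S^{n-1}\times[0,1]$ are linked, then some $k$-soft metric equals the first one near $S^{n-1}\times0$ and the second one near $S^{n-1}\times1$.
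\item[(b)] A metric of the form (\ref{soft}) on a product domain $U\times V\subset\R^d\times\R^{n-d}$ is linked to $g_E$.
\end{enumerate}
\end{lemma}
{\bf Proof.} (a) If $g$ and $g'$ are adjacent, then $(1-\eta)g+\eta g'$ is $k$-soft for every smooth function $\eta$ with values in $[0,1]$. Carry out the steps of the chain in this way, over successive disjoint subintervals.

(b) The metric is adjacent to $\gamma+|dy|^2$. Choose linear forms $\ell_i$ on $\R^d$ whose squares form a basis of the quadratic forms, and write $|dx|^2-\gamma=\sum\phi_i\,d\ell_i^2$. With $a_i=1+\phi_i^2$ we have
$$\gamma+\sum a_i\,d\ell_i^2=|dx|^2+\sum(a_i-\phi_i)\,d\ell_i^2 .$$
All the coefficients are positive. Adding the terms one at a time links both $\gamma+|dy|^2$ and $g_E$ to the same metric.\eop

\begin{lemma}\label{approx}
Let $\cal G$ be the set of diffeomorphisms $\Psi$ of $\R^n$ such that $\Psi^*g_E$ is linked to $g_E$ in the sense of $k=2$. Let $V\subset\R^n$ be open and star-shaped about $0$. Then every embedding $\psi:V\to\R^n$ can be approximated in $C^1$, on any compact subset of $V$, by elements of $\cal G$.
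\end{lemma}
{\bf Proof.} Since chains can be pulled back, $\cal G$ is a group. It contains the isometries. It also contains the maps
$$(p_1,\dots,p_n)\mapsto(h(p_1),p_2,\dots,p_n),\qquad h\in{\rm Diff}(\R).$$
By the singular value decomposition, it contains all invertible affine maps. Conjugating by linear maps, we find that for small $\varepsilon$ it contains
\begin{equation}\label{step}
p\mapsto p+\varepsilon\sin(\ell(p)+\theta)\,v ,
\end{equation}
whenever the linear form $\ell$ and the vector $v$ satisfy $\ell(v)\neq0$ or $\ell=0$.

The embeddings $p\mapsto s^{-1}(\psi(sp)-\psi(0))$, $0<s\leq1$, extend smoothly to $s=0$ by a linear map. By the isotopy extension theorem, it is therefore enough to approximate the time-one map of a compactly supported time-dependent vector field.

On a large cube, approximate this field in $C^2$, uniformly in time, by trigonometric polynomial fields that are piecewise constant in time. The time-one maps then converge in $C^1$ on the compact set considered. A trigonometric polynomial field is a finite sum of fields $\sin(\ell(p)+\theta)v$. Splitting $v$ into two vectors if necessary, we may assume that $\ell(v)\neq0$ or $\ell=0$ in each term. Finally, the flow of a finite sum of smooth fields is the limit, in $C^1$ on compact sets, of cyclic compositions of their Euler steps. These steps have the form (\ref{step}).\eop

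The next proposition is the geometric core of the paper.

\begin{proposition}\label{filling}
Let $f:B\to\R^n$ be as in Theorem \ref{wrinkling}. Then some $2$-soft metric on $B$ equals $f^*g_E$ near $\partial B$.
\end{proposition}
{\bf Proof.} Let $F$ be the map given by Theorem \ref{wrinkling}. Away from the wrinkles we use the flat metric $F^*g_E$. Consider one wrinkle, where $F=\psi\circ w$. Choose a star-shaped open neighbourhood $V$ of $w(B_1)$ in the domain of $\psi$. Choose $1<r_1<r_2<r_3$ such that $B_{r_3}$ lies in the wrinkle chart and $w(B_{r_3})\subset V$. We define the metric on $B_{r_3}$ in three pieces.

\smallskip
\emph{The ball $B_{r_1}$.} Let $\zeta\geq0$ be a smooth function on $[0,\infty)$, supported in $[0,r_1^2)$, with $\zeta>3$ on $[0,1]$. Set
$$\vartheta=d\omega+\zeta(|y|^2+z^2)\,dz .$$
Then $\vartheta(\partial_z)=3(|y|^2+z^2-1)+\zeta(|y|^2+z^2)>0$. So $|dy|^2+\vartheta^2$ is a Riemannian metric, and it equals $w^*g_E$ near $\partial B_{r_1}$.

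The form $\vartheta$ is the pull-back of a $1$-form on $\R^2$ by the map $(y,z)\mapsto(|y|^2,z)$. Hence $\vartheta\wedge d\vartheta=0$, and locally $\vartheta=f_0\,du$ for some functions $f_0$ and $u$. Since $\vartheta(\partial_z)\neq0$, the pair $(y,u)$ is a coordinate system. In it the metric is $|dy|^2+f_0^2du^2$, which is $2$-soft.

\smallskip
\emph{The shell between $r_2$ and $r_3$.} Fix a cutoff function $\eta$ that is $0$ near $\partial B_{r_2}$ and $1$ near $\partial B_{r_3}$. By Lemma \ref{approx}, choose $\Psi\in\cal G$ so close to $\psi$ in $C^1$ on $w(B_{r_3})$ that
$$(1-\eta)\,\Psi\circ w+\eta\,\psi\circ w$$
is an immersion on the shell. Pull back $g_E$ by this immersion. The result is flat. It equals $w^*\Psi^*g_E$ near the inner boundary and $F^*g_E$ near the outer boundary.

\smallskip
\emph{The shell between $r_1$ and $r_2$.} Here $w$ is an immersion, so $w^*g_E$ and $w^*\Psi^*g_E$ are linked. We join them by Lemma \ref{link}(a).\eop

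From now on, $\Gamma_n$ is the groupoid of germs of $k$-soft metrics in dimension $n$.

\begin{theorem}[$h$-principle]\label{hprinciple}
Let $M$ be a closed $n$-manifold. If the classifying map of $TM$ lifts to $B\Gamma_n$, then $M$ carries a $k$-soft metric that is flat on some open set.
\end{theorem}
{\bf Proof.} The lift gives a manifold $W$ with a foliation $\cal F$ of codimension $n$ and an invariant transverse $k$-soft metric. It also gives a smooth map $s:M\to W$ and an isomorphism $TM\cong s^*(TW/T{\cal F})$.

Triangulate $M$ so finely that $s$ sends each $n$-simplex $\sigma$ into a foliated chart $W_\sigma$ of the following kind. The chart has a projection $\pi_\sigma:W_\sigma\to U\times V$ along the leaves, and the transverse metric $g_\sigma$ on $U\times V$ has the form (\ref{soft}).

Transversality to $\cal F$ is an open ${\rm Diff}(M)$-invariant relation on maps $M\to W$, and the above isomorphism gives a formal solution. Gromov's $C^0$-dense local $h$-principle applies to such a relation near any polyhedron of positive codimension \cite[Theorem 7.2.1]{EMbook}. So after a homotopy that moves $s$ arbitrarily little, we may assume that $s$ is transverse to $\cal F$ near the $(n-1)$-skeleton, and that the isomorphism is induced by $ds$ there. We still have $s(\sigma)\subset W_\sigma$. Pulling back the transverse metric gives a $k$-soft metric near the skeleton.

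Fix $\sigma$ and put $f=\pi_\sigma\circ s$. Near $\partial\sigma$, the map $f$ is an immersion and our metric is $f^*g_\sigma$. Moreover, the germ of $df$ along $\partial\sigma$ extends over $\sigma$ as a bundle isomorphism. In a smooth collar inside $\sigma$ and close to its boundary, use Lemma \ref{link} to pass from $f^*g_\sigma$ to $f^*g_E$. Fill the remaining ball by Proposition \ref{filling}. The metric is flat near the boundary of this ball.\eop

\section{Proof of the Main Theorem}

It remains to lift the tangent bundle to $B\Gamma_n$. We first construct a highly connected space over $BO(m)$ that maps to $B\Gamma_m$ and receives a map from $BO(m)^\delta$. We then use the flat bundles to remove the torsion obstructions to lifting.

\begin{lemma}\label{SO}
If $3\leq a<m$ are odd, then $H_i(SO(m)^\delta,SO(a)^\delta)=0$ for $i\leq a$.
\end{lemma}
{\bf Proof.} All groups are discrete here. Call the relative group $A_i$. Since $O(a)=SO(a)\times\{\pm I\}$, the homology of $SO(a)$ injects into that of $O(a)$. By Theorem \ref{quoted}(b), the map $H_i(SO(a))\to H_i(SO(m))$ is then injective for $i<a$. So for $i\leq a$, the group $A_i$ is a quotient of $H_i(SO(m))$.

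Since $O(m)=SO(m)\times\{\pm I\}$, the group $O(m)/SO(m)$ acts trivially on $H_i(SO(m))$, and hence on $A_i$. Suppose that $i\leq a$ is the least degree with $A_i\neq0$. The spectral sequence of the double cover gives
$$A_i=(A_i)_{\Z/2}=H_i(O(m),O(a)),$$
and this group vanishes by Theorem \ref{quoted}(b).\eop

\begin{lemma}\label{model}
Let $m>2k$ be odd. Put $c=2k-2$ if $k\geq3$, and $c=3$ if $k=2$ and $m=5$. Then the map $BO(m)^\delta\to B\Gamma_m$ factors through a space $Q$ such that the composite $Q\to B\Gamma_m\to BO(m)$ is $c$-connected.
\end{lemma}
{\bf Proof.} A tilde will denote the double cover on which the normal bundle is oriented.

\smallskip
\emph{The case $k\geq3$.} Let $d=2k-2$. Taking the product with $\R^{m-d}$ gives a homomorphism ${\cal R}_d\to\Gamma_m$. It agrees with $O(m)^\delta\to\Gamma_m$ on $O(d-1)^\delta$. So the homotopy pushout
$$Q=BO(m)^\delta\cup_{BO(d-1)^\delta}B{\cal R}_d$$
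maps to $B\Gamma_m$.

Write $Y=\widetilde{B{\cal R}}_d$. By Theorem \ref{quoted}(a), the composite $Y\to BSO(d)\to BSO(m)$ is $d$-connected. In particular $Y$ is simply connected. Since $SO(d-1)$ normally generates $SO(m)$, van Kampen's theorem shows that $\widetilde Q$ is simply connected. Excision and Lemma \ref{SO} give $H_i(\widetilde Q,Y)=0$ for $i\leq d-1$. The exact sequence
$$H_i(BSO(m),Y)\to H_i(BSO(m),\widetilde Q)\to H_{i-1}(\widetilde Q,Y)$$
shows that its middle term vanishes for $i\leq d$. The Hurewicz theorem finishes this case.

\smallskip
\emph{The case $k=2$, $m=5$.} On the half-plane $\Sigma=\{(r,\theta):r>0,\ \theta\in\R\}$, take a metric $dr^2+f(r)^2d\theta^2$ with $f(r)=r$ for $r\leq1$ and $f(r)=2r$ for $r\geq2$. The discrete group $\Delta=\R\rtimes\Z/2$ acts isometrically on the $2$-soft manifold $\Sigma\times\R^3$. It acts by translations of $\theta$, and by $\theta\mapsto-\theta$ combined with a reflection of $\R^3$. The homotopy quotient gives a map $B\Delta\to B\Gamma_5$.

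The regions $r<1$ and $r>2$ are flat, with developing maps $re^{i\theta}$ and $re^{2i\theta}$. These maps are equivariant for representations $\rho_1,\rho_2:\Delta\to SO(5)$, where $\rho_j(\theta)$ is the plane rotation through $j\theta$ for $\theta\in\R$. Hence the two maps
$$B\rho_1,\ B\rho_2:\ B\Delta\to BO(5)^\delta\to B\Gamma_5$$
are homotopic.

We claim that this homotopy can be taken to be based. The track of the base point consists of a radial segment of $\Sigma$ and two paths of flat germs. Replace $f$ by $(1-\eta(\theta))r+\eta(\theta)f(r)$, where $\eta=1$ near the segment and $\eta=0$ far from it. The new metric is still flat for $r<1$ and for $r>2$, and it is flat where $\eta$ vanishes on an interval. So the segment is homotopic in $B\Gamma_5$, relative to its ends, to a path of flat germs. The track therefore lies in the image of ${\rm Isom}^+(\R^5)^\delta$ in $\pi_1B\Gamma_5$. This image is trivial. Indeed, $\rho_1(\pi)$ is conjugate in $\pi_1B\Gamma_5$ to $\rho_2(\pi)=1$, and $\rho_1(\pi)$ normally generates ${\rm Isom}^+(\R^5)$. This proves the claim.

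For $L=\R^\delta$ or $L=\Delta$, let $Q_L$ be obtained from $BO(5)^\delta$ by attaching the reduced cylinder on $BL$ along $B\rho_1$ and $B\rho_2$. We get maps $Q_\R\to Q_\Delta\to B\Gamma_5$. Both spaces $\widetilde Q_L$ are simply connected. Since $SO(5)$ is perfect, there is an exact sequence
$$H_2(L)^{\oplus 2}\to H_2(SO(5)^\delta)\to H_2(\widetilde Q_L)\to H_1(L)^{\oplus 2}\to0 .$$
On each summand the first map is $\rho_{2*}-\rho_{1*}$. On the divisible group $H_2(\R^\delta)=\Lambda^2_\Q\R$ it equals $3\rho_{1*}$. So its image contains the image of $H_2(SO(2)^\delta)$.

The latter has index at most $2$ in $H_2(SO(5)^\delta)$. This follows from Lemma \ref{SO} with $a=3$, from Theorem \ref{quoted}(c), and from the exact sequence $H_2(SU(2)^\delta)\to H_2(SO(3)^\delta)\to\Z/2$ of the central extension. Also, $H_2(SO(5)^\delta)$ maps onto $H_2(BSO(5))=\Z/2$, because a sum of flat line bundles on the $2$-torus can have $w_1=0$ and $w_2\neq0$.

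It follows that the kernel $K$ of $\pi_2Q_\R\to\pi_2BO(5)$ is isomorphic to $H_1(\R^\delta)^{\oplus2}$, which is divisible. It also follows that $\pi_2Q_\Delta$ is finite, since $H_1(\Delta)=\Z/2$. So $K$ maps to zero in $\pi_2Q_\Delta$. Let $Q$ be obtained from $Q_\R$ by attaching $3$-cells that kill $K$. Then $Q$ maps to $B\Gamma_5$, and $Q\to BO(5)$ is an isomorphism on $\pi_1$ and $\pi_2$. Since $\pi_3BO(5)=0$, this map is $3$-connected.\eop

\begin{lemma}\label{lift}
Let $m\geq5$ be odd and $c\geq3$. Let $Q\to BO(m)$ be a $c$-connected map through which $BO(m)^\delta\to BO(m)$ factors. Let $E$ be a vector bundle of rank $m$ over a closed manifold $M$ of dimension $n\leq2c-1$, and let $q$ be the least multiple of $4$ greater than $c$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] the rational Pontryagin classes of $E$ vanish;
\item[(ii)] $n\leq q+2$, and every monomial of degree $q$ in these classes vanishes.
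\end{enumerate}
Then the classifying map of $E$ lifts to $Q$.
\end{lemma}
{\bf Proof.} Put $G=O(m)$ and let $P$ be the frame bundle of $E$. Let $X$ be the pull-back of $EG$ to $Q$. This is a $(c-1)$-connected $G$-space, and a section of $P\times_GX$ gives a lift. By Theorem \ref{section}, it suffices to prove that $e_X\epsilon_P=0$.

\smallskip
\emph{Step 1: the map $e_X$ factors through a rational spectrum.} Let $N\subset G$ be the normalizer of a maximal torus. Put
$$Y=G/N,\qquad Y'=G\times_{N^\delta}EN^\delta .$$
The homotopy fibre of $Y'\to Y$ is that of $BN^\delta\to BN$. It is the classifying space of the Lie algebra of the torus, taken as a discrete additive group. This group is a $\Q$-vector space, so the fibre is acyclic modulo every prime. Therefore the cofibre $C$ of $Y'_+\to Y_+$ is a rational spectrum.

The map $BN^\delta\to BO(m)^\delta\to Q$ is covered by a $G$-map $Y'\to X$. Together with $\epsilon_Y$, it induces a map of cofibres $\beta:C\to Z_X$. If $\kappa:Y_+\to C$ is the quotient map, then $\beta\kappa=e_X\epsilon_Y$.

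The Becker-Gottlieb transfer \cite{BG} is an equivariant map $\tau:\Sph\to Y_+$ such that $\epsilon_Y\tau$ has degree $\chi(G/N)=1$. So $\epsilon_Y\tau$ is invertible in our category. Composing $\tau$ with the inverse, we may assume that $\epsilon_Y\tau$ is the identity. Setting $\alpha=\kappa\tau:\Sph\to C$, we obtain
$$e_X=\beta\alpha .$$

\smallskip
\emph{Step 2: a multiple of $\epsilon_P$ factors through a skeleton.} Let $X_0\subset EG$ be the preimage of the $c$-skeleton of $BG$. It is $(c-1)$-connected. We claim that $e_{X_0}\epsilon_P$ is a torsion class.

Let $Z$ be the rationalization of $Z_{X_0}$, a $c$-connected spectrum. Since $M$ is compact, the claim says that the class $e\in H^0(BG;Z)$ defined by $e_{X_0}$ vanishes in $H^0(M;Z)$. Pull-back to a finite cover is injective on this rational cohomology. So we may assume that $E$ is oriented, and replace $BG$ by $BSO(m)$. As $m$ is odd, $H^*(BSO(m);\Q)$ is the polynomial ring on the Pontryagin classes. We may also truncate $Z$ above any degree that is at least $n$.

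In case (i), the classifying map of $E$ lifts to the homotopy fibre $\Phi$ of the map
$$BSO(m)\to\prod_{j=1}^{(m-1)/2}K(\Q,4j)$$
given by the Pontryagin classes. The space $\Phi$ is simply connected and rationally acyclic. Since $Z$ is $c$-connected, $H^0(\Phi;Z)=0$. This proves the claim in this case.

In case (ii), truncate $Z$ above degree $q+2$. The rational cohomology of $BSO(m)$ vanishes in degrees strictly between $c$ and $q$. So $e$ lifts to the connective cover $Z'$ of $Z$ whose homotopy lies in degrees $q$, $q+1$ and $q+2$. The $k$-invariants of this rational parametrized spectrum lie in $H^2$ and $H^3$ of $BSO(m)$, with coefficients in $\Q$-vector spaces. They vanish, so $Z'$ is a product of constant Eilenberg-Mac\,Lane spectra. Thus
$$H^0(BSO(m);Z')=\bigoplus_{j=q}^{q+2}H^j(BSO(m);\pi_jZ)=H^q(BSO(m);\Q)\otimes\pi_qZ .$$
By hypothesis, this group maps to zero in $H^0(M;Z')$. The claim is proved.

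By the cofibre sequence that defines $Z_{X_0}$, there are an integer $t\geq1$ and a map $\varphi:P_+\to X_{0+}$ with $t\,\epsilon_P=\epsilon_{X_0}\varphi$.

\smallskip
\emph{Step 3: conclusion.} Multiplication by $t$ is invertible on $C$. Hence
$$e_X\epsilon_P=\beta\alpha\,\epsilon_P=\beta\,(t^{-1}\alpha)\,(t\,\epsilon_P)=\bigl(\beta\,(t^{-1}\alpha)\,\epsilon_{X_0}\bigr)\,\varphi .$$
The map in the large parentheses belongs to $[X_{0+},Z_X]$. This group is zero, because $X_0$ is built from free cells $G\times D^j$ with $j\leq c$, while $Z_X$ is $c$-connected.\eop

We can now prove the Main Theorem. By Lemma \ref{flat} and Theorem \ref{hprinciple}, it is enough to lift the classifying map of $TM$ to $B\Gamma_n$.

In case 3, this map factors through $BO(n)^\delta$. So it lifts to the classifying space of $2$-soft germs, and the resulting metric has $R^2=0$.

In case 1, take $m=n=2k+1$ and $E=TM$, with $Q$ and $c$ as in Lemma \ref{model}. We have $n\leq2c-1$, both for $k\geq3$ and for $k=2$. If $k$ is even, then $q=2k$. If $k$ is odd, then $q=2k+2>n$. So condition (ii) of Lemma \ref{lift} holds, and $TM$ lifts to $Q$, hence to $B\Gamma_n$.

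In case 2, the inequalities $2k<n\leq4k-5$ give $k\geq3$ and $n\leq2c-1$. If $n$ is odd, take $m=n$ and $E=TM$. If $n$ is even, the hypothesis $\chi(M)=0$ gives a splitting $TM=E\oplus\R$, where $E$ has odd rank $m=n-1>2k$. In both cases condition (i) of Lemma \ref{lift} holds, so $E$ lifts to $B\Gamma_m$. When $m=n-1$, we compose with the map $B\Gamma_{n-1}\to B\Gamma_n$ given by the product with a line.\eop

Corollary \ref{cor} is case 1 with $k=(n-1)/2$, applied to each component.

\section{Generalized Einstein Manifolds}

The critical metrics constructed above are very far from rigid.

\begin{proposition}
In each case of the Main Theorem, the $k$-flat metric $g$ can be chosen to be Euclidean on a ball with coordinates $p_1,\dots,p_n$. For every smooth function $\phi>-1$ with compact support in this ball, the metric $g+\phi\,dp_1^2$ is again $k$-flat.
\end{proposition}
{\bf Proof.} Theorem \ref{hprinciple} provides the ball. On it the modified metric is $2$-soft, so Lemma \ref{flat} applies.\eop

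Thus these $(2k)$-Einstein metrics come in families that depend on an arbitrary function of $n$ variables. Unlike Einstein metrics, they need not be real analytic in any atlas, since they can be flat on an open set without being flat.

\medskip\noindent{\sc Examples.}
\begin{itemize}
\item Let $M$ be a rational homology sphere of odd dimension $n\geq5$, for instance an exotic sphere. Then $M$ carries a $k$-flat metric for $k=(n-1)/2$, and for every $k$ with $(n+5)/4\leq k<n/2$. The same holds for every closed hyperbolic manifold of odd dimension $n\geq5$, since its Pontryagin forms vanish.
\item In dimension at least $5$, every compact Lie group carries a metric with $R^2=0$. So does every product $S^1\times N$ with $N$ closed and stably parallelizable. Such a metric solves all the Lovelock equations $\sum_{k\geq2}a_kT_{2k}=0$ simultaneously.
\item For every closed $6$-manifold $N$, the product $S^1\times N$ carries a metric with $T_6=0$. If $\chi(N)\neq0$, no product metric has this property.
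\end{itemize}

Two restrictions in the Main Theorem deserve comment. The condition $\chi(M)=0$ is necessary for $k$-flatness, but not for the $(2k)$-Einstein condition, as the even-dimensional round spheres show. We do not know whether the Pontryagin hypothesis in case 1 is necessary for even $k$. The first manifold on which to test it is $S^1\times\mathbb{CP}^2$. This leaves the following problem.

\medskip\noindent
{\bf Question.} {\sl For $k\geq2$, does every closed manifold of dimension $n>2k$ carry a $(2k)$-Einstein metric?}

\medskip\noindent
The Main Theorem answers it affirmatively when $n=2k+1$ and $k$ is odd.

\end{document}
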